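\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Resolutions via the Koszul complex]{Line Bundle Resolutions via the Koszul Complex}
\author{Claude}
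\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u\colon Y\to X$ be a finite toric morphism of smooth projective toric varieties. Using mirror symmetry, Favero and Sapronov showed that $u_*\cO_Y$ has a minimal resolution of length $\dim X-\dim Y$ by Bondal's line bundles, with Betti numbers given by the compactly supported cohomology of strata in a real torus. We give a short direct proof. Each graded piece of the Koszul complex of a module representing $u_*\cO_Y$ is dual to the Mayer--Vietoris complex of a family of convex polytopes, and this determines the terms of the resolution. The proof needs no mirror symmetry, no cellular resolution and no Cohen--Macaulayness theorem. We also deduce their theorem on arbitrary coherent sheaves and prove their uniqueness statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topology enters the study of multigraded syzygies in two ways. One can build a free resolution from a cell complex, as Bayer and Sturmfels did \cite{BS}. One can also resolve the residue field instead, and read the Betti numbers from the graded pieces of a Koszul complex \cite{BrH}. This paper applies the second method to line bundle resolutions on toric varieties.

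Let $X$ be a smooth projective toric variety of dimension $n$ with character lattice $M$. Bondal \cite{B} defined a map $\Phi$ from the torus $\T^n=M_\R/M$ to $\Pic X$, which we recall in \S\ref{sec:strata}. Its image is finite, and its fibers $S_a$ are called strata. Favero and Sapronov proved the following two theorems about the line bundles $\cO(-a)$ with $a\in\im\Phi$ \cite[Theorems 1.1, 1.2 and \S4]{FS}.

\begin{theorem}\label{main1}
Let $F$ be a coherent sheaf and $\cL$ an ample line bundle on $X$. For all sufficiently large $\ell$, there is a minimal resolution of $F$, of length at most $n$, by finite sums of the line bundles $\cO(-a)\otimes\cL^{-\ell}$ with $a\in\im\Phi$.
\end{theorem}

The bound on the length goes back to Hanlon, Hicks and Lazarev \cite{HHL}, who obtained it from cellular resolutions of toric subvarieties. Those resolutions are usually not minimal. The second theorem gives the terms of a minimal one.

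\begin{theorem}\label{main2}
Let $u\colon Y\to X$ be a finite toric morphism of smooth projective toric varieties, and let $k=\dim X-\dim Y$. Let $V\subset\T^n$ be the kernel of the dual map of real tori $M_\R/M\to M_{Y,\R}/M_Y$. There is a minimal resolution
\[
0\to\bigoplus_{a\in\im\Phi}\cO(-a)^{\oplus\beta_{k,-a}}\to\dots\to\bigoplus_{a\in\im\Phi}\cO(-a)^{\oplus\beta_{0,-a}}\to u_*\cO_Y\to0
\]
of length exactly $k$, in which
\[
\beta_{i,-a}=\dim H^i_c(S_a\cap V).
\]
\end{theorem}

The proof in \cite{FS} passes through the Coherent-Constructible Correspondence. More elementary approaches are known for closed embeddings. Brown and Erman \cite{BE} resolve the normalization of the coordinate ring of $Y$ and get the length from Hochster's theorem that normal semigroup rings are Cohen--Macaulay. This does not identify the terms. Borisov and Han \cite{BH} and Berkesch, Cranton Heller, Smith and Yang \cite{BCHSY} show that the complex of \cite{HHL} resolves this normalization. Han \cite{Han} minimizes that complex, with explicit differentials, and so obtains an algebraic proof of the formula for $\beta_{i,-a}$.

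Even if one wants only the terms, the cellular route has four steps. One cuts the torus into oriented cells, and defines a monomial differential on them. One then proves that the result is a resolution by matching its graded pieces with chain complexes on the universal cover. Finally, one sets the variables to zero and recognizes the Borel--Moore chains of the strata.

We replace these steps by one computation, Proposition~\ref{prop:tor}. The module to be resolved has a monomial in degree $b$ exactly when a certain slice $P_b$ of the positive orthant is nonempty. That monomial is divisible by $\prod_{j\in I}x_j$ exactly when the convex sets $P_b\cap\{z_j\ge1\}$, $j\in I$, have a common point. So the Koszul complex in degree $b$ is dual to the Mayer--Vietoris complex of these sets. The part of $P_b$ which they fail to cover is a slice of the half-open unit cube, and these slices are the components of the spaces $S_a\cap V$.

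\begin{example}
Let $Y$ be the point $(1:\dots:1)$ of $\PP^n$. The module is $\C[t]$, with every variable acting as $t$, and $P_a$ is the simplex $\{z\in\R^{n+1}_{\ge0}:\sum z_j=a\}$. The inequalities $z_j\ge1$, $j\in I$, have a solution in $P_a$ exactly when $|I|\le a$. The Koszul complex in degree $a$ is therefore
\[
\textstyle 0\to\bigwedge^a\C^{n+1}\to\dots\to\bigwedge^1\C^{n+1}\to\C\to0 .
\]
Its homology lies in degree $a$ and has dimension $\binom na$. Thus the $a$-th term of the resolution is $\cO(-a)^{\oplus\binom na}$. The dual complex computes the compactly supported cohomology of the stratum $S_a\cong P_a\cap[0,1)^{n+1}$.
\end{example}

Unlike the cellular method, ours gives no formula for the differentials. For these we refer to \cite{FS,Han}.

\subsection{Outline}
In \S\ref{sec:strata} we describe $S_a\cap V$ by slices of a cube. In \S\ref{sec:koszul} we define the module and compute its Koszul homology. Both theorems follow in \S\ref{sec:res}. The last subsection, on which they do not depend, proves the supplement in \cite{FS} that the resolutions are unique when two Lagrangian skeleta agree.

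\subsection{Acknowledgement of earlier ideas}
For closed embeddings, our module is the one used in \cite{BE,BH,BCHSY}, and convexity of the same polytopes is what makes the cellular complex exact in \cite{BH,BCHSY}. The description of Koszul homology by squarefree divisors is classical; see \cite{BrH} and \cite[Chapter 9]{MS}. The Mayer--Vietoris argument is the usual proof of the nerve theorem, which was applied to such divisor complexes, with a different cover, in \cite{OV}. Our contribution is to combine these into a direct proof of Theorem~\ref{main2}. Lemma~\ref{lem:strata} is \cite[Lemma 5.4]{FH}, and we include a proof. The passage to Theorem~\ref{main1} is Beilinson's diagonal argument as used in \cite{BES,HHL}, and \S\ref{sub:unique} uses Bondal's nefness criterion \cite{B}.

\subsection{Notation and conventions}
\begin{itemize}
\item Varieties are over $\C$, and cohomology has coefficients in $\C$. We assume $n\ge1$, since there is nothing to prove for a point.
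\item The fan $\Sigma$ of $X$ lies in $N_\R$. It has primitive ray generators $\rho_1,\dots,\rho_r$, invariant divisors $D_1,\dots,D_r$ and affine charts $U_\sigma$.
\item We embed $M$ in $\Z^r$ by $m\mapsto(\langle m,\rho_j\rangle)_j$. The cokernel is $\deg\colon\Z^r\to\Pic X$, $e_j\mapsto[D_j]$. As $\Pic X$ is free, we may fix a splitting $\Z^r=M\oplus\Pic X$. Subscripts, floors and inequalities refer to the standard coordinates of $\R^r$. A map of lattices and its real extension have the same name.
\item $A=\C[x_1,\dots,x_r]$ is the Cox ring. There is an exact functor $R\mapsto\widetilde R$ from $\Pic X$-graded $A$-modules to sheaves on $X$. It sends $A(-a)$ to $\cO(-a)$, and $\widetilde R(U_\sigma)$ is the degree zero part of $R[x_j^{-1}:\rho_j\notin\sigma]$ \cite[\S5.3]{CLS}.
\item Fix an ample class $H$ and put $\delta(a)=a\cdot H^{n-1}$. Then $\delta(D_j)>0$ for all $j$. Hence $A$ is positively graded and
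\begin{equation}\label{eq:pos}
M_\R\cap\R^r_{\ge0}=0 .
\end{equation}
\item The morphism $u$ comes from a lattice map $f\colon N_Y\to N$, with dual $f^\vee\colon M\to M_Y$. Since $u$ is finite, $f$ is injective and $u^{-1}(U_\sigma)$ is the affine chart of the cone $f^{-1}(\sigma)$.
\end{itemize}

\section{Stratified Tori and Slices of a Cube}\label{sec:strata}

In this section we recall Bondal's stratification and identify the pieces of $S_a\cap V$ with open subsets of polytopes.

\subsection{The Strata of the Torus}
Let $q\colon M_\R\to\T^n$ be the quotient map.

\begin{definition}
Define $\Phi\colon\T^n\to\Pic X$ by
\[
\Phi(q(y))=-\deg\floor y=\deg(y-\floor y),
\]
and put $S_a=\Phi^{-1}(a)$.
\end{definition}

The image of $\Phi$ is finite because it lies in the bounded set $\deg([0,1)^r)$.

\begin{lemma}\label{lem:strata}
For each $a\in\Pic X$, the map $q$ restricts to a homeomorphism from $C_a=\{y\in M_\R:(y,a)\in[0,1)^r\}$ onto $S_a$.
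\end{lemma}

\begin{proof}
For $m\in M$, we have $y\in m+C_a$ if and only if $\floor y=(m,-a)$. Hence $q^{-1}(S_a)$ is the disjoint union of the translates $m+C_a$, and $C_a\to S_a$ is a continuous bijection. Since $q^{-1}(S_a)\to S_a$ is an open map, it remains to see that $C_a$ is open in $q^{-1}(S_a)$. If $y'\in m+C_a$ is close enough to $y\in C_a$, then $m=\floor{y'}-\floor y\le0$, so $m=0$ by \eqref{eq:pos}.
\end{proof}

\subsection{Intersecting the Strata with \texorpdfstring{$V$}{V}}
Put $G=M_Y\oplus\Pic X$ and
\[
p=f^\vee\oplus\mathrm{id}\colon\ \Z^r=M\oplus\Pic X\longrightarrow G .
\]

\begin{definition}
For $b\in G$, let
\[
P_b=\{z\in\R^r_{\ge0}:p(z)=b\},\qquad W_b=P_b\cap[0,1)^r .
\]
\end{definition}

The real kernel of $p$ is a $k$-dimensional subspace of $M_\R$. By \eqref{eq:pos}, $P_b$ is therefore a compact convex polytope of dimension at most $k$, possibly empty. The set $W_b$ is open in $P_b$.

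A point $q(y)$ lies in $V$ exactly when $f^\vee(y)$ lies in the discrete set $M_Y$. Sorting the points $y\in C_a$ by this value, we get from Lemma~\ref{lem:strata} a homeomorphism
\begin{equation}\label{eq:slices}
S_a\cap V\cong\coprod_{m\in M_Y}W_{(m,a)} .
\end{equation}

\section{The Koszul Complex and Stratified Tori}\label{sec:koszul}

We now represent $u_*\cO_Y$ by a module, and show that its Koszul homology is dual to the compactly supported cohomology of the slices $W_b$.

\subsection{A Module for the Pushforward Sheaf}
Let $x_j$ act on the group algebra $\C[G]=\bigoplus_{b\in G}\C\,t^b$ as multiplication by $t^{p(e_j)}$. Since $P_b+e_j\subset P_{b+p(e_j)}$, the subspace
\[
R=\bigoplus_{b\,:\,P_b\ne\emptyset}\C\,t^b
\]
is a $G$-graded $A$-submodule. The projection $G\to\Pic X$ makes it $\Pic X$-graded.

\begin{lemma}\label{lem:module}
The $A$-module $R$ is finitely generated, and $\widetilde R\cong u_*\cO_Y$.
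\end{lemma}

\begin{proof}
If $z\in P_b$, then $t^b=x^{\floor z}t^{b'}$, where $b'=b-p(\floor z)$ lies in the finite set $G\cap p([0,1)^r)$. This proves finite generation.

The space $\widetilde R(U_\sigma)$ is spanned by those $t^{(m,0)}$ for which $(m,0)=p(z)$ for some $z\in\R^r$ with $z_j\ge0$ whenever $\rho_j\in\sigma$. Such a $z$ lies in $M_\R$, so the condition says that $m\in f^\vee(\sigma^\vee)$. The polyhedral cone $f^\vee(\sigma^\vee)$ has dual $f^{-1}(\sigma)$. Hence
\[
\widetilde R(U_\sigma)=\C[f^{-1}(\sigma)^\vee\cap M_Y]=(u_*\cO_Y)(U_\sigma).
\]
On both sides the restriction maps are inclusions inside $\C[M_Y]$, and characters of $X$ act through $f^\vee$. So these identifications glue.
\end{proof}

\subsection{Computing the Koszul Homology}

\begin{proposition}\label{prop:tor}
For all $b\in G$ and $i\ge0$,
\[
\bigl(\Tor^A_i(R,\C)_b\bigr)^*\cong H^i_c(W_b).
\]
These spaces vanish for $i>k$.
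\end{proposition}

\begin{proof}
For $I\subset\{1,\dots,r\}$, put $e_I=\sum_{j\in I}e_j$ and
\[
Z_I=\{z\in P_b:z_j\ge1\text{ for all }j\in I\}=e_I+P_{b-p(e_I)} .
\]
Each $Z_I$ is compact and convex, and $W_b$ is the complement of $\bigcup_jZ_{\{j\}}$ in $Z_\emptyset=P_b$. Write $\C_Z$ for the constant sheaf on $Z$, extended by zero to $P_b$. Alternating sums of restriction maps give a complex
\begin{equation}\label{eq:mv}
0\to\C_{W_b}\to\C_{Z_\emptyset}\to\bigoplus_{|I|=1}\C_{Z_I}\to\bigoplus_{|I|=2}\C_{Z_I}\to\cdots .
\end{equation}
At a point of $W_b$ its stalk is $0\to\C\xrightarrow{1}\C\to0$. At any other point $z$ its stalk is the augmented cochain complex of the simplex on the nonempty set $\{j:z_j\ge1\}$. So \eqref{eq:mv} is exact. By convexity, the sheaves $\C_{Z_I}$ have no higher cohomology. The complex
\begin{equation}\label{eq:sections}
H^0(Z_\emptyset)\to\bigoplus_{|I|=1}H^0(Z_I)\to\bigoplus_{|I|=2}H^0(Z_I)\to\cdots
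\end{equation}
therefore computes $H^*(P_b,\C_{W_b})$, which is $H^*_c(W_b)$ because $P_b$ is compact.

On the other hand, $\Tor^A_*(R,\C)$ is the homology of the Koszul complex of $x_1,\dots,x_r$ on $R$. In degree $b$ its $i$-th term is $\bigoplus_{|I|=i}R_{b-p(e_I)}$. This has one basis vector for each $I$ with $Z_I\ne\emptyset$, and the differential deletes the elements of $I$ with alternating signs. A nonempty $Z_I$ is connected, so the dual complex is exactly \eqref{eq:sections}.

Finally, $H^i_c(W_b)=H^i(P_b,\bigcup_jZ_{\{j\}})$ is the cohomology of a pair of compact polyhedra of dimension at most $k$. It vanishes for $i>k$.
\end{proof}

\section{Line Bundle Resolutions from the Koszul Complex}\label{sec:res}

We first resolve pushforward sheaves. Applying this to the diagonal then resolves every coherent sheaf.

\begin{definition}
A resolution by finite sums of line bundles is \textsf{minimal} if no component of a differential, from one line bundle summand to another, is an isomorphism.
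\end{definition}

\subsection{Resolving Pushforward Sheaves}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take the minimal $G$-graded free resolution of $R$ and sheafify it. By Lemma~\ref{lem:module}, the result is a resolution of $u_*\cO_Y$ by finite sums of line bundles. It is minimal because the entries of its differentials lie in $(x_1,\dots,x_r)$. For any $a\in\Pic X$, the multiplicity of $\cO(-a)$ in its $i$-th term is
\begin{align*}
\beta_{i,-a}&=\sum_{m\in M_Y}\dim\Tor_i^A(R,\C)_{(m,a)}&&\text{by minimality}\\
&=\sum_{m\in M_Y}\dim H^i_c(W_{(m,a)})&&\text{by Proposition~\ref{prop:tor}}\\
&=\dim H^i_c(S_a\cap V)&&\text{by \eqref{eq:slices}.}
\end{align*}
This is zero for $a\notin\im\Phi$, since then $S_a$ is empty, and for $i>k$ by Proposition~\ref{prop:tor}.

The length cannot be less than $k$. At the generic point of $u(Y)$, the stalk of $u_*\cO_Y$ is a nonzero module of finite length over a regular local ring of dimension $k$, and so has projective dimension $k$.
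\end{proof}

\begin{example}
Let $u\colon\PP^1\to\PP^2$ be given by $f(1)=(2,3)$, so that $u$ normalizes a cuspidal cubic. We may take the vectors $p(e_j)$ to be $(2,1)$, $(3,1)$ and $(0,1)$. Then $P_{(m,a)}\ne\emptyset$ exactly when $0\le m\le3a$. The slices $W_{(0,0)}$ and $W_{(1,1)}$ are a point and a closed interval, while $W_{(3,2)}$ and $W_{(4,2)}$ are open intervals. The only other nonempty slice is the half-open interval $W_{(2,1)}$, which has no compactly supported cohomology. We recover the resolution
\[
0\to\cO(-2)^{\oplus2}\to\cO\oplus\cO(-1)\to u_*\cO_{\PP^1}\to0
\]
computed in \cite[\S4]{FS}.
\end{example}

\subsection{General Resolutions}

\begin{proof}[Proof of Theorem~\ref{main1}]
Bondal's map for $X\times X$ is $\Phi\times\Phi$. Theorem~\ref{main2}, applied to the diagonal $\Delta\colon X\to X\times X$, thus gives an exact sequence
\[
0\to E_n\to\dots\to E_0\to\Delta_*\cO_X\to0,
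\]
where each $E_i$ is a sum of bundles $\cO(-a)\boxtimes\cO(-a')$ with $a,a'\in\im\Phi$. Put $F'=F\otimes\cL^\ell$. By Serre vanishing, for large $\ell$ none of the finitely many sheaves $F'(-a')$ has higher cohomology.

Every term of the sequence is flat over the second factor, so it remains exact after tensoring with $\pr_2^*F'$. The new terms are $\Delta_*F'$ and sums of sheaves $\cO(-a)\boxtimes F'(-a')$. None has higher direct images under $\pr_1$, so the sequence remains exact after applying $\pr_{1*}$. This resolves $F'$, in length at most $n$, by sums of the bundles
\[
\cO(-a)\otimes H^0(X,F'(-a')).
\]

Suppose that a component $L\to L'$ of a differential $d$ is an isomorphism of line bundles. Then $L\to d(L)$ is an exact subcomplex, and the quotient by it is a resolution with the summands $L$ and $L'$ removed. After finitely many such steps the resolution is minimal. Now tensor with $\cL^{-\ell}$.
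\end{proof}

\subsection{Uniqueness of Minimal Resolutions}\label{sub:unique}
Favero and Sapronov also show that their resolutions are unique when the subsets
\[
\Lambda_\Sigma=\bigcup_{\sigma\in\Sigma}q(\sigma^\perp)\times\sigma,\qquad
\Lambda_c=\bigcup_{a\in\im\Phi}ss(\C_{S_a})
\]
of $T^*\T^n=\T^n\times N_\R$ coincide. Here $ss$ denotes singular support. We prove this from two textbook facts.
\begin{itemize}
\item The singular support of the constant sheaf on a closed convex cone has the dual cone as its fiber over the vertex \cite[Proposition 5.3.1]{KS}.
\item If $D$ is a nef invariant $\Q$-divisor on $X$, then $H^i(X,\cO(\floor D))=0$ for $i>0$ (Demazure vanishing, \cite[Theorem 9.3.5]{CLS}).
\end{itemize}

\begin{lemma}\label{lem:nef}
If $\Lambda_\Sigma=\Lambda_c$, then every $a\in\im\Phi$ is nef.
\end{lemma}

\begin{proof}
Let $\gamma$ be the invariant curve of a wall $\sigma\cap\sigma'$, and put $c_j=D_j\cdot\gamma$. Then $\sum c_j\rho_j=0$. Moreover $c_j=1$ for the two rays of $\sigma\cup\sigma'$ off the wall, and $c_j=0$ for rays outside $\sigma\cup\sigma'$ \cite[\S6.4]{CLS}. We claim that $s=\sum_{c_j<0}|c_j|$ is at most $1$. Granting this, for $a=\Phi(q(y))$ the integer $a\cdot\gamma=\sum c_j(y_j-\floor{y_j})$ exceeds $-1$. So $a$ is nonnegative on all invariant curves, hence nef.

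To prove the claim, suppose $s>0$. The rays of $\sigma$ form a basis of $N$, so there is $y\in M_\R$ with $y_j=1/s$ when $c_j<0$, and $y_j=0$ on the other rays of $\sigma$. The relation forces $y_j=1$ on the remaining ray of $\sigma'$. Thus $y_j\in\Z$ whenever $c_j>0$.

By the proof of Lemma~\ref{lem:strata}, the preimage of the stratum through $q(y)$ agrees near $y$ with the cone $\{y':y'_j\ge y_j\text{ whenever }y_j\in\Z\}$. Hence $(q(y),w)\in\Lambda_c=\Lambda_\Sigma$ for
\[
w=\sum_{c_j>0}c_j\rho_j=\sum_{c_j<0}|c_j|\rho_j .
\]
So some $\tau\in\Sigma$ satisfies $w\in\tau$ and $y\in\tau^\perp+M$. The $\rho_j$ with $c_j<0$ span a cone of $\Sigma$ with $w$ in its relative interior, so they lie in $\tau$. Therefore $1/s\in\Z$.
\end{proof}

\begin{proposition}
If $\Lambda_\Sigma=\Lambda_c$, then any two minimal resolutions of a coherent sheaf by sums of the bundles $\cO(-a)$, $a\in\im\Phi$, are isomorphic. In particular, the resolution in Theorem~\ref{main2} is unique, and so is that in Theorem~\ref{main1} for fixed $\cL^\ell$.
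\end{proposition}

\begin{proof}
Let $a,a'\in\im\Phi$. Choose an invariant divisor $D$ of class $a$ and a rational point $y\in C_{a'}$. The $\Q$-divisor $D+\sum y_jD_j$ is nef by Lemma~\ref{lem:nef}, and its floor has class $a-a'$. Hence $T=\bigoplus_{a\in\im\Phi}\cO(-a)$ satisfies $\Ext^{>0}(T,T)=0$. Since $\Ext^{>n}(T,-)=0$, dimension shifting shows that $\Hom(T,-)$ keeps both resolutions exact. The usual comparison argument for projective resolutions then makes them homotopy equivalent.

Order the line bundles by $\delta$. A map between sums of line bundles is then block triangular, with a scalar diagonal block for each line bundle. The differentials of a minimal resolution have zero diagonal blocks. A homotopy equivalence between minimal resolutions therefore has invertible diagonal blocks, and so is an isomorphism.
\end{proof}

\end{document}
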